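\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{goal}[thm]{Goal}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\conm}[1]{\llcorner #1\lrcorner}
\newcommand{\xto}{\xrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}

\title{Riemann--Roch theorems without 2-dualizability}
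\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann--Roch theorem of Campbell and Ponto computes a trace on the Hochschild homology of a composite of bimodules over smooth and proper algebras. We remove the hypotheses on the algebras. We define smoothness and properness for the 1-cells of a symmetric monoidal bicategory, and for such 1-cells we prove a Riemann--Roch theorem and the reciprocity law for iterated traces.

For dg-categories over any field, we show that it is enough for some \emph{power} of the bimodule to be smooth and proper. Neither half of this condition can be dropped, even when both sides of the formula are defined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An endomorphism of an infinite dimensional vector space can still have a trace. It suffices that it have finite rank, or even that one of its powers have finite rank \cite{tate}. An endomorphism $h$ of the second kind is called \textbf{finite potent}, and we write $\Lambda(h)$ for its trace, taken with signs if the space is graded. So the finiteness that a trace requires can be imposed on an iterate of the map instead of on the space. In this paper we make the same change in the Riemann--Roch theorem of Campbell and Ponto \cite{cp}.

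The result is easiest to state for dg-categories over a field $k$, with all functors derived. An $(A,B)$-bimodule $M$ is right dualizable if each $M(a,-)$ is a perfect $B$-module. It then has a dual $M^*$, and each endomorphism $f$ of $M$ has a trace $\tr(f)\colon\HH(A)\to\HH(B)$. We call $M$
\begin{itemize}
\item \textbf{smooth} if $M^*\otimes_AM\to B$ factors through a perfect $(B,B)$-bimodule, and
\item \textbf{proper} if $A\to M\otimes_BM^*$ factors through an $(A,A)$-bimodule whose values are perfect over $k$.
\end{itemize}
For the diagonal bimodule these are the usual conditions on $A$.

\begin{thm}[Corollary \ref{cor:main}]\label{intro:rr}
Let $A$ and $B$ be arbitrary small dg-$k$-categories, $M$ a right dualizable $(A,B)$-bimodule, and $N$ a right dualizable $(B,A)$-bimodule. Suppose that some tensor power of $M\otimes_BN$ is smooth and some tensor power is proper. Then $\HH(A;M\otimes_BN)$ is finite dimensional. For all $f\colon M\to M$ and $g\colon N\to N$, the endomorphism $\tr(g)\circ\tr(f)$ of $\HH(A)$ is finite potent, and
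\begin{equation}\label{eq:intro}
\Lambda\bigl(\HH(A;f\otimes_Bg)\bigr)=\Lambda\bigl(\tr(g)\circ\tr(f)\bigr).
\end{equation}
\end{thm}

If $A$ and $B$ are both smooth and proper, the hypothesis is automatic and the right side can be rewritten using the pairing and copairing. This case is \cite[Theorem 1.1]{cp}, which generalizes results of Shklyarov \cite{shk} and Petit \cite{petit}. The hypothesis is also automatic if one of $A$, $B$ is smooth and one of them is proper. It can hold when none of these conditions does, and it holds for the Frobenius of every projective scheme over a finite field, however singular (Proposition \ref{prop:frob}).

Theorem \ref{intro:rr} is the case $F=A$ of a statement with coefficients.

\begin{thm}[Theorem \ref{thm:main}(ii)]\label{intro:rec}
Let $F$ and $G$ be right dualizable bimodules over an arbitrary small dg-$k$-category $A$. Suppose that some power of $G$ is smooth and some power is proper. Then the endomorphisms of $\HH(A;G)$ and $\HH(A;F^*)$ induced by any map $G\otimes_AF\to F\otimes_AG$ are finite potent and have the same trace.
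\end{thm}

For smooth and proper $A$ this is Polishchuk's Lefschetz reciprocity \cite{pol}, which contains the Lefschetz formula of Lunts \cite{lunts} (see also \cite{ct}). Ben-Zvi and Nadler \cite{bzn} and Campbell and Ponto \cite{cpit} extended it to 2-dualizable 0-cells of symmetric monoidal 2-categories. The recent account in \cite{grv} also assumes 2-dualizability, as does every earlier abstract version known to us.

One might hope that \eqref{eq:intro} needs no hypothesis beyond the existence of its two sides. This is false for smooth $A$ and it is false for proper $A$ (Theorem \ref{thm:sharp}).

\begin{rmk}
The results are not special to dg-categories. For 1-cells that are themselves smooth and proper, they hold in every symmetric monoidal bicategory with 1-dualizable 0-cells (Theorems \ref{thm:rr} and \ref{thm:rec}). Theorem \ref{intro:rr} holds in all such bicategories after applying any monoidal functor to graded vector spaces. In particular it holds for the homology of $\mathrm{THH}$ of spectral categories. We prove Theorem \ref{intro:rec} in that generality only in positive characteristic.
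\end{rmk}

Several ideas are borrowed. Putting finiteness conditions on morphisms is the idea behind trace-class maps \cite{st} and trace-class functors \cite{efimov}. Our formal argument exchanges two saddle points on a torus, in the spirit of \cite{bzn}, and we follow \cite{pol} in deducing reciprocity from a Riemann--Roch formula with coefficients. The passage from a power of $G$ to $G$ is arithmetic. It is modeled on the use of the mod $p$ theorem of Zabre\u{\i}ko--Krasnosel'ski\u{\i} and Steinlein in asymptotic fixed point theory; see \cite{mpn}.

\subsection{Organization}
Section \ref{sec:duality} collects what we need about traces, and Section \ref{sec:path} outlines the argument. Section \ref{sec:monoidal} sets up notation for monoidal bicategories. Smooth and proper 1-cells are introduced in Section \ref{sec:sp}, and the formal theorems about them are in Section \ref{sec:rr}. The main theorem is proved in Section \ref{sec:powers}. Section \ref{sec:examples} contains the comparison with earlier results, the examples, and the counterexamples.

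\section{Duality in bicategories}\label{sec:duality}

We compose 1-cells in diagrammatic order and abbreviate $M\odot N$ to $MN$. For 2-cells, $\odot$ is horizontal and $\circ$ is vertical composition. The unit 1-cell of $A$ is $U_A$. A 1-cell $M\in\sB(A,B)$ is \textbf{right dualizable} if there are $M^*\in\sB(B,A)$ and 2-cells
\[\eta_M\colon U_A\to MM^*,\qquad \epsilon_M\colon M^*M\to U_B\]
satisfying the triangle identities. A composite of right dualizable 1-cells is right dualizable, and its unit and counit are obtained by nesting those of the factors. If $M$ and $M'$ are right dualizable, the \textbf{mate} of $f\colon XM\to M'Y$ is
\[f^\sharp\colon M'^*X\xto{\eta}M'^*XMM^*\xto{f}M'^*M'YM^*\xto{\epsilon}YM^*.\]
The mate of a pasting of such squares is the pasting of their mates.

A \textbf{shadow} consists of functors $\sh{-}\colon\sB(A,A)\to\bT$ with coherent isomorphisms $\theta\colon\sh{MN}\to\sh{NM}$. For right dualizable $M$, the \textbf{twisted trace} of $f\colon XM\to MY$ is
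\[\tr_M(f)\colon\sh{X}\xto{\eta}\sh{XMM^*}\xto{f}\sh{MYM^*}\xto{\theta}\sh{M^*MY}\xto{\epsilon}\sh{Y}.\]
We usually omit $\theta$ and read the word inside a shadow cyclically.

\begin{prop}[{\cite[\S7]{ps}}]\label{prop:ps}\hfill
\begin{enumerate}
\item $\tr_M(f)$ is natural in $X$ and $Y$, and $\tr_{U_A}(f)=\sh f$.
\item The trace of the pasting $XMM'\to MYM'\to MM'Z$ of $f$ and $f'$ is $\tr_{M'}(f')\circ\tr_M(f)$.
\item $\tr_M(f)$ equals the composite $\sh X\xto{\eta}\sh{MM^*X}\xto{f^\sharp}\sh{MYM^*}\xto{\epsilon}\sh Y$.
\item Given $XF\to FX$ and $YF\to FY$ with $F$ right dualizable, $\theta$ intertwines the traces of the pastings $XYF\to FXY$ and $YXF\to FYX$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:rot}
Let $L$ be right dualizable.
\begin{enumerate}
\item The trace of $\id\colon(LK)L\to L(KL)$ is $\theta\colon\sh{LK}\to\sh{KL}$.
\item If $L\in\sB(A,A)$, the trace of $\eta\circ\epsilon\colon L^*L\to LL^*$ is the identity of $\sh{L^*}$.
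\end{enumerate}
\end{lem}

\begin{proof}
The first trace is $\sh{LK}\to\sh{LK\,LL^*}\to\sh{KL}$, where $L^*$ is contracted with the original $L$. This is a triangle identity. The second is $\sh{L^*}\to\sh{L^*LL^*}\to\sh{L^*}\to\sh{LL^*L^*}\to\sh{L^*}$, which is a triangle identity applied twice.
\end{proof}

Now let $\bT$ be symmetric monoidal with unit $I$. We will meet endomorphisms of objects that are not dualizable.

\begin{defn}
\textbf{Cyclic equivalence} is the equivalence relation on endomorphisms in $\bT$ generated by $b\circ a\sim a\circ b$. A map $z\colon I\to I$ is \textbf{a trace of} $h$ if $h$ is cyclically equivalent to an endomorphism of a dualizable object whose trace is $z$.

A \textbf{realization} is a strong symmetric monoidal functor $\omega$ from $\bT$ to graded vector spaces over a field $k$, with the Koszul sign rule.
\end{defn}

If all the objects in such a chain of equivalences are dualizable, then $z$ is the usual trace of $h$. Homology with coefficients in $k$ is a realization of the derived category of $k$ and of the stable homotopy category.

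For a finite potent degree zero map $h$, $\Lambda(h)$ is the alternating trace of $h$ on the image of a large power of $h$. If $ba$ is finite potent then so is $ab$, and $a$ identifies their stable images, so $\Lambda(ba)=\Lambda(ab)$. Writing $\Lambda(h)$ for $\Lambda(\omega h)$, we obtain the following.

\begin{lem}\label{lem:realize}
If $z$ is a trace of $h$, then for every realization $\omega$ the map $\omega h$ is finite potent and $\Lambda(h)=\omega z$. \qed
\end{lem}

\section{Path to the main theorem}\label{sec:path}

The Riemann--Roch theorem of \cite{cp} is built from a copairing and a pairing on $\sh{U_A}$. Neither exists for a general 0-cell, so our first task is to attach them to 1-cells.

\begin{goal}[Section \ref{sec:sp}]
A smooth 1-cell $X$ has a copairing $I\to\sh X\otimes\sh{X^*}$. A proper 1-cell $Y$ has a pairing $\sh Y\otimes\sh{Y^*}\to I$.
\end{goal}

These maps satisfy a Riemann--Roch formula. Given $\beta\colon GF\to FG$, we apply the formula twice with $X=Y=GF$, in such a way that the side involving the pairing is the same both times.

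\begin{goal}[Section \ref{sec:rr}]
If $GF$ is smooth and proper, the endomorphisms $\tr_F(\beta)$ of $\sh G$ and $\tr_G(\beta^\sharp)$ of $\sh{F^*}$ have a common trace.
\end{goal}

If only a power $G^n$ is smooth and proper, this applies to the pairs $(F,G^m)$ and $(FG^n,G^m)$ for large $m$. The resulting endomorphisms of $\sh{G^m}$ differ by a rotation of order dividing $m$. When $m$ is a power of a prime $p$, the rotation is invisible modulo $p$.

\begin{goal}[Section \ref{sec:powers}]
The resulting congruences force $\Lambda(\tr_F\beta)=\Lambda(\tr_G\beta^\sharp)$.
\end{goal}

\section{Monoidal bicategories}\label{sec:monoidal}

From now on $\sB$ is a symmetric monoidal bicategory with unit $I$, in which every 0-cell $A$ has a 1-dual $A^\vee$, and $\bT=\sB(I,I)$. Dg-categories and spectral categories, with their derived categories of bimodules, are examples \cite{cpit}.

Duality gives equivalences
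\[\nm{-}\colon\sB(A,A)\to\sB(I,A\otimes A^\vee),\qquad\conm{-}\colon\sB(A,A)\to\sB(A\otimes A^\vee,I),\]
and $\sB$ has a shadow in $\bT$ with $\sh{XY}=\nm X\odot\conm Y$ \cite{cpit}. The 0-cell $A$ is \textbf{smooth} if $\nm{U_A}$ is right dualizable and \textbf{proper} if $\conm{U_A}$ is right dualizable. It is 2-dualizable if it is both.

A 1-cell $M\in\sB(A,B)$ has a transpose $M^\vee\in\sB(B^\vee,A^\vee)$, called its Serre dual in \cite{cp}. If $M$ is right dualizable, then $M_\vee=(M^*)^\vee$ is right dualizable, with the transposes of $\eta_M$ and $\epsilon_M$ as unit and counit. For $N\in\sB(A,B)$ we have
\begin{equation}\label{eq:bend}
\nm X\odot(N\otimes M_\vee)\cong\nm{M^*XN},\qquad(N\otimes M_\vee)\odot\conm Y\cong\conm{NYM^*}.
\end{equation}

\subsection{Circuit diagrams}
A \textbf{circuit} is a compact oriented 1-manifold carrying finitely many boxes. The boxes are labeled by 1-cells and the wires between them by 0-cells. To evaluate a circuit, regard each box as a 1-cell out of $I$, and compose the tensor product of these with the value of the 1-dimensional bordism formed by the wires. That value is supplied by the 1-dimensional cobordism hypothesis \cite{lurie,harpaz}: a choice of dualizable objects extends to a symmetric monoidal functor on labeled oriented 1-dimensional bordisms, with isotopy classes of diffeomorphisms as 2-cells. We use three consequences.
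\begin{itemize}
\item[(C1)] Diffeomorphisms of circuits induce isomorphisms of their values, functorially and depending only on the isotopy class. Consecutive boxes can be merged into their composite.
\item[(C2)] A 2-cell between the values of two circuits with the same ends can be applied, by whiskering, to a part of a larger circuit.
\item[(C3)] By the interchange law, 2-cells applied to disjoint parts of a circuit commute.
\end{itemize}
All our computations take place on closed circuits, so no pictures are needed. We write $\sh{X_1\cdots X_r}$ for a circle with the given boxes, and $\sh X\sh Y$ for the disjoint union $\sh X\otimes\sh Y$. A bullet $\bullet$ marks a point on a wire.

\section{Smooth and proper 1-cells}\label{sec:sp}

\begin{defn}\label{defn:sp}
Let $M\in\sB(A,B)$ be right dualizable.
\begin{enumerate}
\item $M$ is \textbf{smooth} if $\epsilon_M$ factors as $M^*M\to Q\to U_B$ with $\nm Q$ right dualizable.
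\item $M$ is \textbf{proper} if $\eta_M$ factors as $U_A\to E\to MM^*$ with $\conm E$ right dualizable.
\end{enumerate}
A right dualizable $G\in\sB(A,A)$ is \textbf{eventually smooth and proper} if some power of $G$ is smooth and some power is proper.
\end{defn}

For dg-categories, $\nm Q$ is right dualizable when $Q$ is a perfect bimodule, and $\conm E$ is right dualizable when the values of $E$ are perfect complexes. So this agrees with the definition in the introduction. If $A$ is smooth or proper, then so is $U_A$.

\begin{lem}\label{lem:ideal}
Let $L$, $M$, $N$ be composable right dualizable 1-cells. If $M$ is smooth, then $LMN$ is smooth. If $M$ is proper, then $LMN$ is proper.
\end{lem}

\begin{proof}
The counit of $LMN$ factors through $N^*QN$, and its unit factors through $LEL^*$. By \eqref{eq:bend}, $\nm{N^*QN}$ and $\conm{LEL^*}$ are composites of right dualizable 1-cells.
\end{proof}

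So all large powers of an eventually smooth and proper 1-cell are both smooth and proper. A right dualizable 1-cell with a smooth source or target is smooth, and likewise for proper.

For the rest of this section let $X\in\sB(A,A)$ be smooth and $Y\in\sB(B,B)$ be proper. Fix factorizations $X^*X\to Q\to U_A$ and $U_B\to E\to YY^*$.

\begin{lem}\label{lem:finite}
Let $M,N\in\sB(A,B)$ be right dualizable. Then $D=\sh{QNEM^*}$ is dualizable, and
\[\sh{X^*XNM^*}\xto{\epsilon_X}\sh{NM^*}\xto{\eta_Y}\sh{NYY^*M^*}\]
factors as $\sh{X^*XNM^*}\xto{a}D\xto{b}\sh{NYY^*M^*}$.
\end{lem}

\begin{proof}
By \eqref{eq:bend}, $D=\nm Q\odot(N\otimes M_\vee)\odot\conm E$ is a composite of right dualizable 1-cells. Let $a$ be induced by $X^*X\to Q$ and $U_B\to E$, and let $b$ be induced by $Q\to U_A$ and $E\to YY^*$. The factorization follows from (C3).
\end{proof}

\subsection{Pairing and copairing}
Write the right dual of $\nm Q$ as $\conm\Theta$. Composing the unit of this dual pair with $Q\to U_A$ gives
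\[u\colon I\to\sh\Theta.\]
Precomposing the counit with $X^*X\to Q$ gives a 2-cell $\sigma$. It deletes a box $\Theta$ and a string $X^*X$, and joins the wire entering each of them to the wire leaving the other. On closed circuits it takes the forms
\[\sh{\Theta\,V\,X^*X\,V'}\xto{\sigma}\sh V\sh{V'},\qquad\sh{\Theta\,V}\sh{X^*X\,V'}\xto{\sigma}\sh{VV'}.\]

Dually, write the right dual of $\conm E$ as $\nm\Omega$. Precomposing the counit with $U_B\to E$ gives
\[v\colon\sh\Omega\to I.\]
Composing the unit with $E\to YY^*$ gives a 2-cell $\pi$, which acts at two marked points. It joins the wire entering $\bullet_1$ to the wire leaving $\bullet_2$ through $YY^*$, and the wire entering $\bullet_2$ to the wire leaving $\bullet_1$ through $\Omega$:
\[\sh{\bullet_2V\bullet_1V'}\xto{\pi}\sh{V\,YY^*}\sh{V'\,\Omega},\qquad\sh{V\bullet_1}\sh{V'\bullet_2}\xto{\pi}\sh{V\,YY^*\,V'\,\Omega}.\]

\begin{defn}
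The \textbf{copairing} of $X$ and the \textbf{pairing} of $Y$ are
\begin{align*}
c_X&\colon I\xto{u}\sh\Theta\xto{\eta_X,\eta_X}\sh{\Theta\,XX^*\,XX^*}\xto{\sigma}\sh X\sh{X^*},\\
e_Y&\colon\sh{Y\bullet_2}\sh{Y^*\bullet_1}\xto{\pi}\sh{Y^*Y\,Y^*Y\,\Omega}\xto{\epsilon_Y,\epsilon_Y}\sh\Omega\xto{v}I.
\end{align*}
In the first line $\sigma$ consumes the middle two letters of $XX^*XX^*$.
\end{defn}

\section{Riemann--Roch and iterated traces}\label{sec:rr}

The following theorem places no condition on the 0-cells $A$ and $B$.

\begin{thm}\label{thm:rr}
Let $X\in\sB(A,A)$ be smooth, $Y\in\sB(B,B)$ proper, and $M,N\in\sB(A,B)$ right dualizable. Let $f\colon XM\to MY$ and $g\colon NY\to XN$ be 2-cells. Then
\begin{equation}\label{eq:z}
I\xto{c_X}\sh X\sh{X^*}\xto{\tr_M(f)\otimes\tr_N(g^\sharp)}\sh Y\sh{Y^*}\xto{e_Y}I
\end{equation}
is a trace of the endomorphism
\[h\colon\sh{NM^*}\xto{\eta_Y}\sh{NY\,Y^*M^*}\xto{g\odot f^{\sharp\sharp}}\sh{XN\,M^*X^*}\xto{\epsilon_X}\sh{NM^*}.\]
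\end{thm}

\begin{proof}
Let $w$ be the middle map of $h$, and use the notation of Lemma \ref{lem:finite}. Then
\[h\sim\eta_Y\circ\epsilon_X\circ w=b\circ a\circ w\sim a\circ w\circ b.\]
The last map is an endomorphism of the dualizable object $D$, and we compute its trace. The unit and counit of $D$ are obtained by nesting those of $\nm Q$, $N\otimes M_\vee$, and $\conm E$. The map $b$ turns the units of $\nm Q$ and $\conm E$ into $u$ and $\pi$, and the map $a$ turns their counits into $\sigma$ and $v$. So the trace is
\begin{equation}\label{eq:first}
\begin{aligned}
I\xto{u}\sh\Theta&\xto{\eta_M,\eta_N}\sh{\Theta\,M\bullet_2M^*\,N\bullet_1N^*}\\
&\xto{\pi}\sh{\Theta M\Omega N^*}\sh{NY\,Y^*M^*}\\
&\xto{g\odot f^{\sharp\sharp}}\sh{\Theta M\Omega N^*}\sh{XN\,M^*X^*}\\
&\xto{\sigma}\sh{\Omega\,N^*N\,M^*M}\xto{\epsilon_M,\epsilon_N}\sh\Omega\xto{v}I.
\end{aligned}
\end{equation}
By the triangle identities for $g$, and by definition for $f^{\sharp\sharp}$, we have
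\begin{align*}
g&=\bigl(NY\xto{\eta_X}XX^*NY\xto{g^\sharp}XNY^*Y\xto{\epsilon_Y}XN\bigr),\\
f^{\sharp\sharp}&=\bigl(Y^*M^*\xto{\eta_X}Y^*M^*XX^*\xto{f^\sharp}Y^*YM^*X^*\xto{\epsilon_Y}M^*X^*\bigr).
\end{align*}
Substitute these into \eqref{eq:first}. The only steps that now involve the boxes created by $\pi$ are the two maps $\epsilon_Y$ and the map $v$, and no step before $v$ uses the output of the maps $\epsilon_Y$. By (C3) we may postpone $\pi$, $\epsilon_Y$, $\epsilon_Y$, and $v$ to the end. This gives
\begin{equation}\label{eq:second}
\begin{aligned}
I\xto{u}\sh\Theta&\xto{\eta_M,\eta_X,\eta_X,\eta_N}\sh{\Theta\,M\bullet_2M^*\,XX^*\,XX^*\,N\bullet_1N^*}\\
&\xto{f^\sharp,\,g^\sharp}\sh{\Theta\,M\bullet_2YM^*\,X^*X\,NY^*\bullet_1N^*}\\
&\xto{\sigma}\sh{M\bullet_2YM^*}\sh{NY^*\bullet_1N^*}\\
&\xto{\epsilon_M,\epsilon_N}\sh{\bullet_2Y}\sh{Y^*\bullet_1}\xto{e_Y}I.
\end{aligned}
\end{equation}
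In \eqref{eq:second} the map $\sigma$ is disjoint from $\eta_M$, $\eta_N$, $f^\sharp$, and $g^\sharp$, so we may perform it before them. The composite then begins with $c_X$ and ends with $e_Y$. In between is the tensor product of
\[\sh X\to\sh{MM^*X}\xto{f^\sharp}\sh{MYM^*}\to\sh Y
\quad\text{and}\quad
\sh{X^*}\to\sh{X^*NN^*}\xto{g^\sharp}\sh{NY^*N^*}\to\sh{Y^*}.\]
The first map is $\tr_M(f)$ by Proposition \ref{prop:ps}(3), and the second is $\tr_N(g^\sharp)$ by definition.
\end{proof}

\begin{thm}\label{thm:rec}
Let $F,G\in\sB(A,A)$ be right dualizable and suppose that $GF$ is smooth and proper. For every $\beta\colon GF\to FG$ there is a map $z\colon I\to I$ that is a trace of both
\[\tr_F(\beta)\colon\sh G\to\sh G\qquad\text{and}\qquad\tr_G(\beta^\sharp)\colon\sh{F^*}\to\sh{F^*}.\]
In particular, in every realization both maps are finite potent and $\Lambda(\tr_F\beta)=\Lambda(\tr_G\beta^\sharp)$.
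\end{thm}

By Lemma \ref{lem:ideal}, the hypothesis holds if one of $F$, $G$ is smooth and one of them is proper.

\begin{proof}
Put $H=GF$ and $f=\beta\odot F\colon HF\to FH$. Since $f$ is the pasting of $\beta$ with $\id\colon FF\to FF$, its mate is
\begin{equation}\label{eq:fmate}
f^\sharp\colon F^*GF\xto{\beta^\sharp}GF^*F\xto{\epsilon}G\xto{\eta}GFF^*.
\end{equation}
Let $z=e_H\circ(\tr_F(f)\otimes\id)\circ c_H$. We apply Theorem \ref{thm:rr} twice, with $X=Y=H$, $M=F$, and this $f$.

First take $N=U_A$ and $g=\id_H$. Then \eqref{eq:z} is $z$. By Proposition \ref{prop:ps}(3), $h=\tr_H(f^\sharp)$. By \eqref{eq:fmate}, Proposition \ref{prop:ps}(2), and Lemma \ref{lem:rot}(2),
\[h=\tr_F(\eta\circ\epsilon)\circ\tr_G(\beta^\sharp)=\tr_G(\beta^\sharp).\]

Next take $N=H$ and $g=\id_{HH}$. Then $g^\sharp=\eta\circ\epsilon$, so $\tr_H(g^\sharp)$ is the identity by Lemma \ref{lem:rot}(2), and \eqref{eq:z} is again $z$. Expanding $f^{\sharp\sharp}$, the map $h$ is
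\[\sh{HF^*}\xto{\eta,\eta}\sh{H\,HH^*\,F^*\,HH^*}\xto{f^\sharp}\sh{H\,HH^*\,HF^*\,H^*}\xto{\epsilon,\epsilon}\sh{HF^*}.\]
Here each $H^*$ is contracted with the $H$ that cyclically follows it. Two triangle identities reduce this to $\sh{HF^*}\xto{\theta}\sh{F^*H}\xto{f^\sharp}\sh{HF^*}$. By \eqref{eq:fmate}, $h$ factors through $\sh G$, and composing the two factors in the other order gives
\[\sh G\xto{\eta}\sh{FF^*G}\xto{\beta^\sharp}\sh{FGF^*}\xto{\epsilon}\sh G.\]
This is $\tr_F(\beta)$ by Proposition \ref{prop:ps}(3). The last assertion is Lemma \ref{lem:realize}.
\end{proof}

\section{Eventually smooth and proper 1-cells}\label{sec:powers}

Fix a realization $\omega$ over a field $k$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $F,G\in\sB(A,A)$ be right dualizable, with $G$ eventually smooth and proper, and let $\beta\colon GF\to FG$. Then $\omega\sh G$ is finite dimensional and $\omega\tr_G(\beta^\sharp)$ is finite potent. Moreover
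\[\Lambda(\tr_F\beta)=\Lambda(\tr_G\beta^\sharp)\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $k$ has positive characteristic;
\item[(ii)] $\sB$ is the bicategory of dg-categories over $k$ and $\omega$ is homology;
\item[(iii)] $F=U_A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $M\in\sB(A,B)$ and $N\in\sB(B,A)$ be right dualizable, with $MN$ eventually smooth and proper. For all $f\colon M\to M$ and $g\colon N\to N$ and every realization, $\omega\sh{MN}$ is finite dimensional, $\tr_N(g)\circ\tr_M(f)$ is finite potent, and
\[\Lambda\sh{f\odot g}=\Lambda\bigl(\tr_N(g)\circ\tr_M(f)\bigr).\]
\end{cor}

\begin{proof}
Take $F=U_A$, $G=MN$, and $\beta=f\odot g$ in Theorem \ref{thm:main}, and use Proposition \ref{prop:ps}.
\end{proof}

The rest of this section proves Theorem \ref{thm:main}. We apply $\omega$ and extend scalars to an algebraic closure $\bar k$ without change of notation. Fix $n\geq1$ so that $K=G^n$ is smooth and proper.

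\subsection{Reduction to a congruence}
For $m\geq1$ let $W_m=\omega\sh{G^m}$. Let $\rho$ be the rotation of $W_m$ that moves the first factor to the end, so that $\rho^m=1$. By Lemma \ref{lem:rot}(1), $\rho^i$ is the trace of $\id\colon G^mG^i\to G^iG^m$.

Let $\beta_m\colon G^mF\to FG^m$ be the pasting of $m$ copies of $\beta$, and put $\tau_m=\tr_F(\beta_m)$. By Proposition \ref{prop:ps}(4), $\tau_m$ commutes with $\rho$. For $i\geq0$ regard $\beta\odot G^i$ as a 2-cell $G(FG^i)\to(FG^i)G$, and put
\[a_i=\tr_G\bigl((\beta\odot G^i)^\sharp\bigr)\colon\sh{(FG^i)^*}\to\sh{(FG^i)^*}.\]

\begin{lem}\label{lem:power}
Each $W_m$ is finite dimensional and each $a_i$ is finite potent. If $m\geq n$ or $i\geq n$, then $\Lambda(a_i^m)=\Lambda(\rho^i\tau_m)$.
\end{lem}

\begin{proof}
Theorem \ref{thm:rec}, applied to $\id\colon G^mG^n\to G^nG^m$, shows that $\rho^n$ is finite potent on $W_m$. It is also invertible, so $W_m$ is finite dimensional.

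The pasting of $m$ copies of $\beta\odot G^i$ is $\beta_m\odot G^i\colon G^m(FG^i)\to(FG^i)G^m$. By Proposition \ref{prop:ps}(2), its trace with respect to $FG^i$ is $\rho^i\tau_m$, and the trace of its mate with respect to $G^m$ is $a_i^m$. If $m\geq n$ or $i\geq n$, then $G^mFG^i$ is smooth and proper by Lemma \ref{lem:ideal}, and Theorem \ref{thm:rec} applies.
\end{proof}

Since $\rho=1$ on $W_1$, the lemma gives $\Lambda(a_n)=\Lambda(\tr_F\beta)$. Also $a_0=\tr_G(\beta^\sharp)$. So we must prove that
\[d=\Lambda(a_0)-\Lambda(a_n)\]
is zero. What we know is that
\begin{equation}\label{eq:key}
\Lambda(a_0^m)-\Lambda(a_n^m)=\Lambda\bigl((1-\rho^n)\tau_m\bigr)\qquad\text{for }m\geq n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $m\geq n$ be a power of the characteristic. Then $(1-\rho^n)^m=0$, and $\rho$ commutes with $\tau_m$, so the right side of \eqref{eq:key} is zero. The left side is $d^m$.
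\end{proof}

From now on $k$ has characteristic zero. Let $\zeta_p$ be a primitive $p$th root of unity. For a subring $R\subset\bar k$, let $\bar R$ be its integral closure in $\bar k$.

\begin{lem}\label{lem:cong}
Suppose there is a finitely generated subring $R\subset\bar k$ such that
\[\Lambda\bigl((1-\rho^n)\tau_p\bigr)\in(1-\zeta_p)\bar R\]
for all large primes $p$. Then $d=0$.
\end{lem}

\begin{proof}
Enlarge $R$ to contain the finitely many eigenvalues of $a_0$ and $a_n$. Then $d^p\equiv\Lambda(a_0^p)-\Lambda(a_n^p)$ modulo $pR$. In $\mathbb Z[\zeta_p]$ the prime $p$ is a unit times $(1-\zeta_p)^{p-1}$. So \eqref{eq:key} gives $d^p\in(1-\zeta_p)\bar R$ for all large $p$.

If $d\neq0$, then all large primes are invertible in $\bar R[1/d]$, and hence in $R[1/d]$ by integrality. But $R[1/d]$ is a finitely generated domain of characteristic zero. By the Nullstellensatz it maps to the ring of integers of a number field with one nonzero integer inverted, and only finitely many primes are invertible there.
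\end{proof}

\subsection{Dg-categories}
A \textbf{finite cell} dg-category over a commutative ring $R$ is one that is semi-free on finitely many objects and morphisms. We use the following facts from \cite[\S2]{tv}. Such a category is smooth and homotopically finitely presented. A module or bimodule over it whose values are perfect over $R$ is perfect. The functor $R\mapsto\Perf(R)$ preserves filtered colimits.

\begin{lem}\label{lem:spread}
Let $A_0$ be a finite cell dg-$k$-category, let $B_0$ and $B_1$ be $(A_0,A_0)$-bimodules with perfect values, and let $\delta\colon B_0B_1\to B_1B_0$. Let $\delta_r\colon B_0^rB_1\to B_1B_0^r$ be the pasting of $r$ copies of $\delta$. There is a finitely generated subring $R\subset k$ over which the eigenvalues of $\tr_{B_1}(\delta_r)$ are integral for all $r\geq1$.
\end{lem}

\begin{proof}
We have $A_0=A_R\otimes_Rk$ for a finite cell category $A_R$ over a finitely generated subring $R$. We enlarge $R$ as needed. Let $\mathcal P_R$ be the dg-category of $A_R$-modules with perfect values.

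The objects of $\mathcal P_k$ are maps from $A_R^{\mathrm{op}}$ to $\Perf(k)$ \cite{toen}, so each descends to some $\mathcal P_R$. Morphism complexes commute with base change because these modules are perfect. Hence $\mathcal P_k$ is the filtered colimit of the $\mathcal P_R$. Each $B_i$ is a map $A_R\to\mathcal P_k$, so it descends to a bimodule $B_{i,R}$ with perfect values. Such bimodules are right dualizable and closed under composition. In particular $B_{0,R}B_{1,R}$ is a perfect bimodule, so $\delta$ descends as well.

For every $r$, the map $\tr_{B_1}(\delta_r)$ is now the base change of an endomorphism of $\sh{B_{0,R}^r}$. This complex is perfect over $R$, because $A_R$ is smooth and $B_{0,R}^r$ has perfect values. Represent the endomorphism by a chain map of a bounded complex of finitely generated projective modules, and apply the Cayley--Hamilton theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
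We will find a finitely generated $R$ over which the eigenvalues of $\tau_m$ are integral for all $m\geq4n^2$. This suffices: $\rho$ and $\tau_p$ can be triangularized simultaneously, and the eigenvalues of $\rho$ on $W_p$ are powers of $\zeta_p$, so Lemma \ref{lem:cong} applies.

\emph{Step 1: factoring through a finite cell category.} Choose factorizations $K^*K\to Q\to U_A$ and $U_A\to E\to KK^*$ as in Definition \ref{defn:sp}. We may assume that $A$ is semi-free, so that it is the filtered union of finite cell subcategories $A_0$. Each inclusion defines a right dualizable $J\in\sB(A_0,A)$ with $J^*J=A\otimes_{A_0}A$. The bar construction shows that the homotopy colimit of the $J^*J$ is $U_A$. Since $Q$ is compact, we can fix $A_0$ so that $Q\to U_A$ factors through $J^*J$.

By the triangle identity, the identity of $K$ factors both as $K\to KJ^*J\to K$ and as $K\to EK\to K$. The interchange law then shows that
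\[KK\to KJ^*JK\to KEJ^*JK\to KEK\to KK\]
is the identity. Put
\[M=JK,\qquad N=KEJ^*\oplus GKEJ^*,\qquad L=G^{2n}\oplus G^{2n+1}.\]
Then $L$ is a retract of $NM$. The values of $N$ are perfect complexes, because $G$ is right dualizable and $E$ has perfect values. Since $A_0$ is a finite cell category, $N$ is right dualizable.

Use the retraction and inclusion to define
\[\gamma\colon NMF\to LF\xto{\beta_{2n}\oplus\beta_{2n+1}}FL\to FNM,\]
and let $\gamma_r$ be the pasting of $r$ copies of $\gamma$. Every $m\geq4n^2$ is a sum of copies of $2n$ and $2n+1$. So for some $r$ there is a split monomorphism $G^m\to(NM)^r$ that intertwines $\beta_m$ and $\gamma_r$. By Proposition \ref{prop:ps}(1), every eigenvalue of $\tau_m$ is an eigenvalue of $\tr_F(\gamma_r)$.

\emph{Step 2: moving to $A_0$.} The $(A_0,A_0)$-bimodules $B_0=MN$ and $B_1=MFN$ have perfect values. Let $\delta=M\odot\gamma\odot N\colon B_0B_1\to B_1B_0$. Then $\delta_r=M\odot\gamma_r\odot N$ is the pasting of
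\[\id\colon(MN)^rM\to M(NM)^r,\qquad\gamma_r,\qquad\id\colon(NM)^rN\to N(MN)^r.\]
By Proposition \ref{prop:ps}(2) and Lemma \ref{lem:rot}(1), $\tr_{B_1}(\delta_r)$ is conjugate to the composite of $\tr_F(\gamma_r)$ with the rotation of $\sh{(NM)^r}$ by one block $NM$. This rotation has order dividing $r$ and commutes with $\tr_F(\gamma_r)$. So $\tr_F(\gamma_r)^r$ is conjugate to $\tr_{B_1}(\delta_r)^r$, and Lemma \ref{lem:spread} provides $R$.
\end{proof}

\subsection{The untwisted case}
In a general bicategory there is no base ring to descend to. When $F=U_A$ we can instead apply $\beta\colon G\to G$ to the factors of $G^p$ one at a time. For $i\in\{0,n\}$ and $e\geq0$, let
\[T_i(x^e)=\tr_G\bigl((\beta^e\odot G^i)^\sharp\bigr),\]
where $\beta^e$ is the $e$-fold vertical composite. This is an endomorphism of $\omega\sh{(G^i)^*}$. Extend $T_i$ linearly to $\bar k[x]$.

\begin{lem}\label{lem:codim}
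Any product of $2n$ operators $T_i(q)$ has finite rank. There is a subspace $\mathcal N\subset\bar k[x]$ of finite codimension such that, for $i\in\{0,n\}$,
\[T_i(q_{2n+1})\cdots T_i(q_1)=0\qquad\text{whenever }q_{n+1}\in\mathcal N.\]
\end{lem}

\begin{proof}
Write $L=(G^i)^*$. For a power $X$ of $G$, consider the maps $\epsilon_X\colon\sh{X^*XL}\to\sh L$ and $\eta_X\colon\sh L\to\sh{LXX^*}$. By Lemma \ref{lem:finite}, $\eta_Y\epsilon_X$ has finite rank whenever $X$ and $Y$ are powers of $G$ with exponent at least $n$.

A product of $n$ operators $T_i(x^e)$ is a twisted trace with respect to $K$, so it has the form $\epsilon_K\,w\,\eta_K$. By linearity, so does any product of $n$ operators $T_i(q)$. This proves the first claim.

Now let $T=T_i(x^e)$, which is a composite $\sh L\to\sh{LGG^*}\to\sh{GLG^*}\to\sh L$. In $\eta_KT$ the pair $KK^*$ can be inserted at the start, between $G$ and $G^*$. In $T\epsilon_K$ the pair $K^*K$ can be removed at the end, between $G^*$ and $G$. So
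\[\eta_KT=w'\,\eta_{GK},\qquad T\epsilon_K=\epsilon_{KG}\,w''\]
for some $w'$ and $w''$. Therefore $\eta_KT\epsilon_K$ vanishes on the kernel of $\eta_{GK}\epsilon_K$ and takes values in the image of $\eta_K\epsilon_{KG}$. The first subspace has finite codimension, the second has finite dimension, and neither depends on $e$. Hence the linear map $q\mapsto\eta_KT_i(q)\epsilon_K$ has finite rank. Let $\mathcal N$ be the intersection of its kernels for $i=0$ and $i=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Evaluations at distinct points of $\bar k$ are linearly independent functionals on $\bar k[x]$. Their finite linear combinations that vanish on $\mathcal N$ form a finite dimensional space. So there is a finite set $\Sigma\subset\bar k$ containing every point that occurs in such a combination.

Let $p\geq2n+1$ be prime. Let $f_j$ be the endomorphism of $W_p$ given by $\beta$ on the $j$th factor. The $f_j$ commute, $\rho$ permutes them cyclically, and $\tau_p=f_1\cdots f_p$. For $i\in\{0,n\}$ and all polynomials $q_j$ we claim that
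\begin{equation}\label{eq:polar}
\Lambda\bigl(\rho^i\,q_1(f_1)\cdots q_p(f_p)\bigr)=\Lambda\bigl(T_i(q_p)\cdots T_i(q_1)\bigr).
\end{equation}
For monomials $q_j=x^{e_j}$ this is Theorem \ref{thm:rec}, applied to the pasting
\[\beta^{e_1}\odot\cdots\odot\beta^{e_p}\odot G^i\colon G^pG^i\to G^iG^p\]
of the 2-cells $\beta^{e_j}\odot G^i$. Both sides are multilinear, since all the operators whose traces are taken have finite rank.

Decompose $W_p$ into the joint generalized eigenspaces $W_\lambda$ of the $f_j$, for $\lambda\in\bar k^p$. Let $\mu(\lambda)\in\mathbb Z$ be the Euler characteristic of $W_\lambda$; it is invariant under rotation of $\lambda$. The map $\rho^n$ permutes these spaces, freely except for those with $\lambda=(c,\dots,c)$. Let $\nu(c)$ be its alternating trace on $W_{(c,\dots,c)}$. For $i=0$ and $i=n$ respectively, the left side of \eqref{eq:polar} is
\[\sum_\lambda\mu(\lambda)\prod_jq_j(\lambda_j)\qquad\text{and}\qquad\sum_c\nu(c)\prod_jq_j(c).\]
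By Lemma \ref{lem:codim}, both sums vanish when $q_{n+1}\in\mathcal N$. Choosing the other $q_j$ to isolate given values of the other coordinates, we see that $\mu(\lambda)\neq0$ implies $\lambda_{n+1}\in\Sigma$. By rotation it implies that every $\lambda_j\in\Sigma$. In the same way, $\nu(c)\neq0$ implies $c\in\Sigma$.

Taking all $q_j=x$ gives
\[\Lambda\bigl((1-\rho^n)\tau_p\bigr)=\sum_{\lambda\in\Sigma^p\text{ nonconstant}}\mu(\lambda)\,\lambda_1\cdots\lambda_p+\sum_{c\in\Sigma}\bigl(\mu(c,\dots,c)-\nu(c)\bigr)c^p.\]
The first sum lies in $p\,\mathbb Z[\Sigma]$, since the rotation orbits have size $p$. Each coefficient in the second sum lies in $(1-\zeta_p)\mathbb Z[\zeta_p]$. So Lemma \ref{lem:cong} applies with $R=\mathbb Z[\Sigma]$.
\end{proof}

\section{The motivating results}\label{sec:examples}

\subsection{The theorems of Campbell--Ponto and Ben-Zvi--Nadler}
Suppose that $A$ is smooth and $B$ is proper. In Theorem \ref{thm:rr} take $X=Q=U_A$ and $Y=E=U_B$. Then $D=\sh{NM^*}$ and the maps $a$, $b$, $\epsilon_X$, $\eta_Y$ are identities. So $\sh{NM^*}$ is dualizable, and for all $f\colon M\to M$ and $g\colon N\to N$ the ordinary trace satisfies
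\begin{equation}\label{eq:cp}
\tr\sh{g\odot f^*}=e_{U_B}\circ\bigl(\tr_M(f)\otimes\tr_N(g)\bigr)\circ c_{U_A},
\end{equation}
where $f^*$ is the endomorphism of $M^*$ dual to $f$.

The maps $c_{U_A}$ and $e_{U_B}$ are the Euler characteristics of $\nm{U_A}$ and $\conm{U_B}$. For 2-dualizable 0-cells these are identified with the copairing and pairing in \cite[\S6]{cp}. In that case transposition preserves right dualizability \cite[\S7]{cp}. So the right dualizable 1-cells in $\sB(B,A)$ are exactly those of the form $M^*$, and $\tr_M(f)$ is the trace of the Serre dual of $f^*$. Thus \eqref{eq:cp} is the main theorem of \cite{cp}. It is also shown in \cite[\S7]{cp} that the trace of a Serre dual is the transpose of the original trace. This converts the right side of \eqref{eq:cp} into the form used in \eqref{eq:intro}.

For dg-categories, the case $A=k$ of \eqref{eq:cp} is the formula of \cite{shk,petit}. Allowing arbitrary $Y$ over a smooth and proper $B$ gives a formula of the holomorphic Lefschetz type proved in \cite{pol}.

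If $A$ is 2-dualizable, every object in the cyclic equivalences used for Theorem \ref{thm:rec} is the shadow of a right dualizable 1-cell, and so is dualizable. Then $z$ is the ordinary trace of both maps, and we recover the iterated trace theorem of \cite{bzn,cpit}.

\subsection{Further examples}

\begin{example}
Let $\phi$ be an endomorphism of a dg-$k$-algebra $A$, and let $A_\phi$ be the bimodule that represents extension of scalars along $\phi$. Suppose one iterate of $\phi$ factors through a smooth dg-algebra and another factors through a proper one. By Lemma \ref{lem:ideal}, $A_\phi$ is eventually smooth and proper. So the Euler characteristic of $\HH(A;A_\phi)$ is the trace of $\phi$ on $\HH(A)$. The algebra $A$ need not be smooth or proper.

The required power can be arbitrarily large. Take $A=k[x_1,\dots,x_r]$ with $\phi(x_i)=x_{i+1}$ and $\phi(x_r)=0$. The unit of $A_\phi^j$ is the map $\phi^j\colon A\to A$, so $A_\phi^j$ is proper only when $j\geq r$.
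\end{example}

\begin{prop}\label{prop:frob}
Let $Z$ be a projective scheme over $\mathbb F_q$ with $q$-Frobenius $\phi$. The endofunctor $\phi^*$ of $\Perf(Z)$ is eventually smooth and proper.
\end{prop}

\begin{proof}
The category $\Perf(Z)$ is proper, so $\phi^*$ is proper. Bimodules over it are quasi-coherent complexes on $Z\times Z$, and perfect bimodules are perfect complexes \cite[\S8]{toen}. Let $\Phi=\phi\times\phi$. The counit of $(\phi^*)^m$ is the map $(\Phi^m)^*\cO_\Delta\to\cO_\Delta$ adjoint to the Frobenius map $\cO_\Delta\to\Phi^m_*\cO_\Delta$.

Embed $Z$ in a projective space $\mathbb P$, and let $Q$ be the derived restriction to $Z\times Z$ of the structure sheaf of the diagonal of $\mathbb P$. It is perfect. Let $C$ be the cone of $Q\to\cO_\Delta$. Frobenius gives a uniformly bounded system $C\to\Phi_*C\to\Phi^2_*C\to\cdots$.

The colimit of this system is zero. Indeed, locally $Q=R\otimes_SR$ for a surjection $S\to R$. Its colimit along Frobenius is $R_{\mathrm{perf}}\otimes_{S_{\mathrm{perf}}}R_{\mathrm{perf}}$, which equals $R_{\mathrm{perf}}$ because higher Tor groups of perfect $\mathbb F_p$-algebras over a perfect base vanish \cite[Lemma 3.16]{bs}.

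Since $\cO_\Delta$ is coherent, $\Hom(\cO_\Delta,-)$ commutes with this colimit. So $\cO_\Delta\to\Phi^m_*C$ is zero for large $m$. Then $\cO_\Delta\to\Phi^m_*\cO_\Delta$ lifts to $\Phi^m_*Q$, and by adjunction the counit factors through $Q$.
\end{proof}

The derived fixed scheme of $\phi$ is the finite set $Z(\mathbb F_q)$, since $\phi$ acts by zero on the cotangent complex. So Theorem \ref{thm:main} gives $\#Z(\mathbb F_q)=\Lambda(\phi^*\mid\HH(Z))$ in $\mathbb F_q$. This is a Hochschild form of Fulton's trace formula \cite{fulton}, and it holds for singular $Z$, where $\HH(Z)$ can be infinite dimensional.

\subsection{Neither hypothesis can be dropped}

\begin{thm}\label{thm:sharp}
In each of the following situations there is a right dualizable $(A,A)$-bimodule $G$ such that $\HH(A;G)$ is finite dimensional and $\tr(\id_G)$ is finite potent on $\HH(A)$, but the Euler characteristic of $\HH(A;G)$ differs from $\Lambda(\tr(\id_G))$.
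\begin{enumerate}
\item $k$ has characteristic zero and $A$ is a suitable smooth algebra with $\HH(A)$ finite dimensional.
\item $k$ is any field and $A$ is a suitable proper dg-category.
\end{enumerate}
\end{thm}

Thus \eqref{eq:intro} can fail when all powers of $M\otimes_BN$ are smooth, and it can fail when all of them are proper.

\begin{proof}
(1) Let $A=k\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the Weyl algebra. Its Koszul resolution has length two and shows that $A$ is smooth. It computes the Hochschild homology of a bimodule as the Koszul complex of the commuting operators $m\mapsto xm-mx$ and $m\mapsto\partial m-m\partial$. For the diagonal bimodule this is the polynomial de Rham complex of the plane, so $\HH(A)$ is one dimensional.

Let $G$ be $A$ with its right action twisted by the automorphism $x\mapsto x+1$, $\partial\mapsto\partial$. On $G$ the first operator is $\mathrm{ad}(x)-1$. This is bijective because $\mathrm{ad}(x)$ is locally nilpotent, so $\HH(A;G)=0$. But $G$ is invertible, so $\tr(\id_G)$ is an automorphism of a one dimensional space and has nonzero trace.

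(2) On the free abelian group with basis $e_0,e_1,\dots$, let $t$ be the right shift and $t'$ the left shift, so that $t't=1$. Put $b=1+t'$ and $c=1-t$. Then $bc=t'-t$ has zero diagonal, while $cb=(1-tt')+t'-t$ has diagonal $(1,0,0,\dots)$. The integer matrix
\[\Gamma=\begin{pmatrix}1\\c\end{pmatrix}\begin{pmatrix}-bc&b\end{pmatrix}=\begin{pmatrix}-bc&b\\-cbc&cb\end{pmatrix}\]
has finitely many nonzero entries in each column and satisfies $\Gamma^2=0$. It has exactly one nonzero diagonal entry, which is $1$.

Let $A$ have one object for each index of $\Gamma$, with endomorphism algebra $k$ and no other morphisms. Then $A$ is proper. Let $G(i,j)$ be a vector space of dimension $|\Gamma_{ji}|$, placed in degree $0$ if $\Gamma_{ji}\geq0$ and in degree $1$ otherwise. The columns of $\Gamma$ are finite, so $G$ is right dualizable. We have $\HH(A;G)=\bigoplus_iG(i,i)=k$, with Euler characteristic $1$. On $\HH(A)=\bigoplus_ik$ the map $\tr(\id_G)$ has matrix $\Gamma$, so it has square zero and trace $0$.
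\end{proof}

\end{document}
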